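# Superfluid density and equation of state of the two-dimensional Bose gas at three loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the universal superfluid density and equation of state of the weakly interacting two-dimensional Bose gas in the regime described by a classical O(2) model. An exact identity for the current correlator allows us to obtain both in closed form through three loops, with no regulator function, switching scale or fitted parameter. The stiffness is infrared finite at each of these orders. Outside the critical region it agrees with published Monte Carlo data at the level of their error bars. An extrapolation that builds in the Kosterlitz–Thouless singularity, and is only an estimate, reproduces all tabulated superfluid densities to within 1.6%.

## I. Introduction

A weakly interacting planar Bose gas becomes superfluid through a Berezinskii–Kosterlitz–Thouless (BKT) transition [1]. Around this transition, its superfluid and boson densities are universal functions of a single variable. Prokof'ev, Ruebenacker and Svistunov determined these functions by Monte Carlo (MC) simulation [2,3]. Analytically they are known at one loop, from Popov's theory [3,4].

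Most attempts to go further use the functional renormalization group (FRG). With Cartesian fields, truncated flows lose their stiffness at long distances unless the regulator is tuned [5]. Amplitude-phase (AP) fields avoid this problem [6], but they are difficult to match to the microscopic action.

Isaule, Birse and Walet [7,8] interpolated between the two representations and obtained a stable superfluid phase. Their superfluid density differs noticeably from the simulations. It also changes by up to 4% when the switching scale is varied, and it has no jump. More recently, Rabahi, Balog and Rançon kept the full field dependence of the derivative expansion. They found very good agreement with the simulations and reproduced the jump to within a few percent [9]. Chen has included vortices explicitly in the flow [10]. All of these calculations solve truncated equations numerically, and the truncations are not controlled by a small parameter.

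Here we determine the next two orders of the universal functions exactly. The expansion parameter is, to leading order, the inverse stiffness. Invariant quantities are known to have infrared-finite expansions in two dimensions [11,12]. The vacuum energy has been calculated at two loops [11], at large $N$ [13], and numerically to higher orders for a one-component field [14]. Loop expansions of the superfluid density are established in three dimensions [15], so we do not treat that case. To our knowledge, the two- and three-loop superfluid density and the three-loop equation of state of the planar superfluid are new.

Section II defines the model. In Sec. III we derive the identity that makes the calculation tractable. Section IV gives the results and compares them with simulations. The appendices contain the diagrams, the integrals and an independent check in one dimension.

## II. Effective action

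We start from the classical-field model of Ref. [7]. With $\hbar=k_B=1$ and statistical weight $e^{-S}$,

$$S=\frac1T\int d^dr\left[\frac{|\nabla\phi|^2}{2m}-\mu_0|\phi|^2+\frac g2|\phi|^4\right].\tag{1}$$

Setting $\phi=\sqrt{mT}(\chi_1+i\chi_2)$, $w=4m^2Tg$ and $u=\mu_0/(mTg)$ gives

$$S=\int d^dr\left[\tfrac12(\nabla\chi)^2+\tfrac w8(\chi^4-2u\chi^2)\right].\tag{2}$$

The universal functions are [3]

$$f_s=\frac{\rho_s}{mT},\qquad \theta=2\langle\chi^2\rangle-u,\qquad q=2\langle\chi^2\rangle^2-\langle\chi^4\rangle .\tag{3}$$

They depend only on $X=(\mu_0-\mu_c)/(mTg)$. The density profile is $\lambda=(n-n_c)/mT=[\theta(X)-\theta(0)+X]/2$. The quasi-condensate density of Ref. [3] is $mT\sqrt q$.

Only tadpoles diverge in the ultraviolet. We remove them by normal ordering with respect to a self-consistent mass $M$, as in Refs. [14,16]:

$$\kappa=u-4I,\qquad I=\int\frac{d^dp}{(2\pi)^d}\frac1{p^2+M^2},\qquad M^2=w\kappa .\tag{4}$$

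The potential becomes $\frac w8:\!(\chi^2-\kappa)^2\!:-\frac w{16}(u^2+\kappa^2)$.

Microscopic details enter only through $2mTI$, which is the ideal-gas density at chemical potential $-M^2/2m$. For the quantum gas at $mg\to0$ this gives $4I=-\pi^{-1}\ln(2mg\kappa)$. Writing $\mu_c=(mTg/\pi)\ln(\xi_\mu/mg)$, we have

$$\kappa-\frac1\pi\ln\kappa=\frac{\mu_0}{mTg}+\frac1\pi\ln(2mg)=X+\frac1\pi\ln(2\xi_\mu),\tag{5}$$

where the larger root is taken. Thus $\kappa$ is the mean-field value of $\theta$ in Ref. [3].

We expand in $1/\kappa$, using dimensional regularization. The series is understood as an asymptotic one. Vortices have an action proportional to $\kappa$ and do not contribute to its coefficients.

## III. Expansion in the broken phase

### A. Field representations

In the AP representation each phase line has a derivative at both ends, so the free energy and stiffness have no infrared divergences. In dimensional regularization the change to Cartesian fields has unit Jacobian. Both representations therefore give the same series, and no scale has to be chosen for switching between them.

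We calculate with $\chi=(\sqrt\kappa+\sigma,\pi)$. In units where $M=1$, and with $h=\kappa^{-1/2}$, the field-dependent part of the potential is $:\!U\!:$, where

$$U=\tfrac12\sigma^2+\tfrac h2\sigma(\sigma^2+\pi^2)+\tfrac{h^2}8(\sigma^2+\pi^2)^2.\tag{6}$$

With $x=p^2$, the $\sigma$ and $\pi$ propagators are $A=1/(1+x)$ and $B=1/x$.

By O(2) symmetry, the constant mode of $\pi$ can be fixed at any value without changing an invariant quantity. We average the power series in this value over a formal Gaussian of variance $I$. This adds the constant $I$ to $B(r)$. A constant line stands for two external legs, so it cannot disconnect a graph or force another $\pi$ line to zero momentum. After this shift,

$$B(r{=}0)=A(r{=}0)=I,\qquad B(r)\xrightarrow{d\to2}-\frac{\ln(r/2)+\gamma_E}{2\pi}.\tag{7}$$

Both kinds of tadpole now cancel against the normal ordering. Every remaining vacuum graph whose vertices are connected by $\sigma$ lines is finite at $d=2$.

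We write $\alpha$, $\beta$ and $\gamma$ for the Fourier transforms of $A(r)^2$, $B(r)^2$ and $A(r)B(r)$. For functions of momentum we define $[P]=\int d^dp\,P/(2\pi)^d$.

### B. Free energy

In two dimensions, $\Omega=-\ln Z/\mathcal V$, with $\mathcal V$ the volume, takes the form

$$\frac\Omega w=-\frac{u^2+\kappa^2}{16}+\frac\kappa{8\pi}+\omega(\kappa),\qquad \omega=\Omega_2+\frac{\Omega_3}\kappa+\dots\tag{8}$$

The second term is the normal-ordered one-loop determinant. By dimensional analysis, the $L$-loop coefficient $\Omega_L$ is a pure number.

Equation (4) gives $\partial_u\kappa=(1-1/\pi\kappa)^{-1}$ and $w\partial_w\kappa=\pi^{-1}\partial_u\kappa$. Using $\langle\chi^2\rangle=-4\partial_u\Omega/w$ and $\langle\chi^4\rangle=2u\langle\chi^2\rangle+8\partial_w\Omega$, we find

$$\langle\chi^2\rangle=\kappa+2I+\delta n,\qquad \theta=\kappa+2\delta n,\qquad \delta n=-\frac{4\omega'(\kappa)}{1-1/\pi\kappa},\tag{9}$$

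$$q=\tfrac12(\theta^2+\kappa^2)+\frac{\theta-\kappa}\pi-8\omega.\tag{10}$$

The vertex factors are $3h$ and $h$ for $\sigma^3$ and $\sigma\pi^2$. They are $3h^2$, $h^2$ and $3h^2$ for $\sigma^4$, $\sigma^2\pi^2$ and $\pi^4$. The two-loop graphs give $\Omega_2=-\frac34[A\alpha]-\frac14[A\beta]$. The four three-loop topologies give

$$\begin{aligned}\Omega_3={}&-\tfrac1{48}[9\alpha^2+6\alpha\beta+9\beta^2]+\tfrac18[A(27\alpha^2+6\alpha\beta+3\beta^2)+4B\gamma^2]\\&-\tfrac1{16}[A^2(9\alpha+\beta)^2+4B^2\gamma^2]-\tfrac1{24}(81T_0+12T_\triangle+3T'_\square).\end{aligned}\tag{11}$$

Here $T_0$, $T_\triangle$ and $T'_\square$ are the tetrahedra with no $\pi$ lines, a triangle of them and a square of them.

The graph $[B^2\gamma^2]$ converges because $\gamma$ vanishes at $x=0$. The graphs that can be cut through four $\pi$ lines add up to $-\frac1{16}[D^2\beta^2]-\frac18T_\square$. Here $D=1-A=xA$, and $T_\square$ is $T'_\square$ with both $A$ lines replaced by $D$. These two integrals also converge.

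### C. Superfluid density

A twist $\phi\to e^{i\mathbf v\cdot\mathbf r}\phi$ raises $\Omega$ by $f_sv^2/2$. It adds $\frac12v^2\chi^2+2\mathbf v\cdot\sigma\nabla\pi$ to the action density, up to a total derivative. Hence

$$f_s=\langle\chi^2\rangle-\frac4dR,\qquad R=\frac{\langle\mathbf J\cdot\mathbf J\rangle}{\mathcal V},\qquad \mathbf J=\int\sigma\nabla\pi .\tag{12}$$

We simplify $R$ by applying the Schwinger–Dyson relation $\langle\mathcal F\,\delta S\rangle=\langle\delta\mathcal F\rangle$ twice.

First take $\delta_i\sigma=\partial_i\pi$ and $\delta_i\pi=\partial_i\sigma$. The gradient terms of the action are invariant. Integration by parts gives $\delta_iS=J_i+\hat J_i$, where

$$\hat{\mathbf J}=\int:\!\Big(h\,\sigma^2\nabla\pi+\tfrac{h^2}3(\sigma^3\nabla\pi+\pi^3\nabla\sigma)\Big)\!:.\tag{13}$$

Choosing $\mathcal F=J_i-\hat J_i$ and summing over $i$ yields

$$R=\frac{\langle\hat{\mathbf J}\cdot\hat{\mathbf J}\rangle}{\mathcal V}+\big\langle:\!F\!:\big((\nabla\pi)^2-(\nabla\sigma)^2\big)\big\rangle,\qquad F=1-2h\sigma-h^2(\sigma^2-\pi^2).\tag{14}$$

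Next take $\mathcal F=1$ and vary the fields by $:\!\xi^a\!:$, where

$$\xi^\sigma=-\sigma+h(\sigma^2+\pi^2)+h^2(\tfrac13\sigma^3-\sigma\pi^2),\qquad \xi^\pi=\pi-2h\sigma\pi+h^2(\tfrac13\pi^3-\sigma^2\pi).\tag{15}$$

This variation shifts the constant mode of $\pi$, but $\Omega$ does not depend on that mode. The functions (15) satisfy $\partial_\pi\xi^\pi=-\partial_\sigma\xi^\sigma=F$ and $\partial_\pi\xi^\sigma+\partial_\sigma\xi^\pi=-4h^2\sigma\pi$. We therefore obtain, to all orders,

$$R=\frac{\langle\hat{\mathbf J}\cdot\hat{\mathbf J}\rangle}{\mathcal V}+h^2\langle\nabla\sigma^2\cdot\nabla\pi^2\rangle-\langle:\!\xi^a\!:\,:\!\partial_aU\!:\rangle .\tag{16}$$

The first term starts at two loops and the second at three, so few graphs are needed. They are listed in Appendix A. For the last term, Wick's theorem gives

$$-:\!\xi^a\!:\,:\!\partial_aU\!:\;=\;:\!\mathcal O\!:+\,I:\!\big(1-4h^2\sigma^2-4h^3(\sigma^3-2\sigma\pi^2)\big)\!:-\,2h^2I^2+\dots,\tag{17}$$

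$$\mathcal O=\sigma^2+\tfrac h2(\sigma^3-3\sigma\pi^2)-h^2(\tfrac43\sigma^4-\sigma^2\pi^2+\pi^4).$$

The omitted terms have expectation values of order $h^6$.

The average of $:\!\mathcal O\!:$ follows from the vacuum graphs. Comparison with Eq. (6) shows that its cubic and quartic parts count the vertices $\sigma^3,\sigma\pi^2,\sigma^4,\sigma^2\pi^2,\pi^4$ with weights $1,-3,-\frac{32}3,4,-8$.

The term $\langle:\!\sigma^2\!:\rangle$ is twice the derivative with respect to the squared mass in $A$. We may let the constant in $B$ follow this mass, since $\Omega$ is independent of that constant. Scaling then multiplies a graph with $V$ vertices and $L$ loops by $2-2V+L(d-2)$. The tadpoles no longer cancel exactly. Because $(\partial_\sigma^2+\partial_\pi^2)U=1+2h^2(\chi^2-\kappa)$, they leave the term $(d-2)Ih^2\delta n$.

At $d=2$ this last term is of order $h^6$. Each vacuum graph thus contributes to $R$ with the weight

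$$\nu=2-n_{\sigma^3}-5n_{\sigma\pi^2}-\tfrac{38}3n_{\sigma^4}+2n_{\sigma^2\pi^2}-10n_{\pi^4},\tag{18}$$

where the $n$'s count its vertices.

Beyond one loop, all explicit powers of $I$ cancel (Appendix A). Therefore $R=I+h^2R_2+h^4R_3+\dots$ with finite $R_2$ and $R_3$. The two-loop graphs have $\nu=0$ and $\nu=-8$, so $R_2=2[A\beta]$. Using $(d-2)I\to-1/2\pi$, we arrive at

$$f_s=\kappa-\frac1{2\pi}-\frac{2R_2}\kappa+\frac{4\Omega_3-2R_3}{\kappa^2}+\dots\tag{19}$$

## IV. Results

### A. Two- and three-loop coefficients

Let $\zeta_n=\zeta(n)$ and $\mathrm{Cl}_2(\varphi)=\sum_{n\ge1}\sin(n\varphi)/n^2$. Define

$$c=\mathrm{Cl}_2(\pi/3)=1.0149416\ldots,\qquad s=\frac{4c}{\sqrt3},\qquad W=\frac{8\pi^3}{27\sqrt3}.$$

The two-loop integrals are $[A\alpha]=s/(4\pi)^2$ and $[A\beta]=2\zeta_2/(4\pi)^2=1/48$. Table I collects the three-loop terms.

**Table I.** Coefficients and values of the three-loop integrals. The coefficient in $R_3$ is $\nu$ times the one in $\Omega_3$, plus the entry from Appendix A. The $d=2$ values are in units of $(4\pi)^{-3}$ and are derived in Appendix B.

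| Integral | in $\Omega_3$ | $\nu$ | App. A | in $R_3$ | $d=2$ | $d=1$ |
|---|---|---|---|---|---|---|
| $[\alpha^2]$ | −3/16 | −70/3 | −3 | 11/8 | $7\zeta_3$ | 1/32 |
| $[\alpha\beta]=[\gamma^2]$ | −1/8 | 6 | 1 | 1/4 | $8$ | 1/32 |
| $[A\alpha^2]$ | 27/8 | −38/3 | 27 | −63/4 | $\frac{11}9\zeta_3$ | 5/288 |
| $[A\alpha\beta]$ | 3/4 | −2 | −3 | −9/2 | $8-W$ | 7/96 |
| $[B\gamma^2]$ | 1/2 | −6 | −2 | −5 | $8\zeta_3-8$ | 1/32 |
| $[A^2\alpha^2]$ | −81/16 | −2 | 0 | 81/8 | $\frac{85}{27}\zeta_3-\frac43s$ | 11/864 |
| $[A^2\alpha\beta]$ | −9/8 | −10 | 0 | 45/4 | $8+2s-\frac43(W+\zeta_2)$ | 41/288 |
| $[B^2\gamma^2]$ | −1/4 | −18 | 0 | 9/2 | $8+8\zeta_2-16\zeta_3$ | 5/32 |
| $[D^2\beta^2]$ | −1/16 | −18 | 0 | 9/8 | $8\zeta_2$ | −3/4 |
| $T_0$ | −27/8 | −2 | 0 | 27/4 | $\frac13\zeta_3$ | 1/96 |
| $T_\triangle$ | −1/2 | −14 | 0 | 7 | $12\zeta_3-24+\frac32W$ | −1/32 |
| $T_\square$ | −1/8 | −18 | 0 | 9/4 | $16-14\zeta_3$ | 5/16 |
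| $[\alpha\gamma]$ | 0 | | −2 | −2 | $G$ | 1/36 |
| $[\beta\gamma]$ | 0 | | −8/3 | −8/3 | $4\zeta_3$ | −1/4 |
| $[B\alpha\gamma]$ | 0 | | 6 | 6 | $3s+2\zeta_2-G$ | 1/18 |
| $N_{\alpha\beta}$ | 0 | | −1 | −1 | $-\frac{16}3\zeta_3$ | −1/24 |
| $Y_2$ | 0 | | 12 | 12 | $\frac12G-\frac14W-\frac43\zeta_3$ | 17/576 |
| $Y_3$ | 0 | | 4 | 4 | $\frac12G-\frac83\zeta_3$ | 59/576 |

The finite integral $G$ cancels from the sums, as do all the rational terms. What remains is

$$(4\pi)^3\Omega_3=\tfrac92s-\tfrac{21}2\zeta_3-\zeta_2,\qquad (4\pi)^3R_3=27s+42\zeta_2-67\zeta_3-3W.\tag{20}$$

Substituting into Eqs. (9), (10) and (19) gives our main result:

$$\boxed{f_s=\kappa-\frac1{2\pi}-\frac1{12\kappa}-\frac{C}{\kappa^2}+O(\kappa^{-3})},\tag{21}$$

$$C=\frac{11}{48\pi}-\frac1{36\sqrt3}+\frac{12\sqrt3\,c-23\zeta_3}{16\pi^3}=0.043701\ldots,$$

$$\boxed{\theta=\kappa-\frac{63\zeta_3+\pi^2-36\sqrt3\,c}{48\pi^3\,\kappa^2}+O(\kappa^{-3})},\tag{22}$$

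$$q=\kappa^2+\frac1{24}+\frac{\sqrt3\,c}{2\pi^2}+O(\kappa^{-2}).\tag{23}$$

Numerically, $\theta\simeq\kappa-0.014993/\kappa^2$ and $q\simeq\kappa^2+0.13072$. The first two terms of Eq. (21), together with $\theta=\sqrt q=\kappa$, are the known one-loop results [3]. The anomalous dimension $\eta=1/(2\pi f_s)$ follows through order $\kappa^{-4}$.

Prokof'ev and Svistunov noted that the mean-field equation of state is unexpectedly accurate, even at the transition [3]. Equation (22) accounts for this. The two-loop correction vanishes because $w\Omega_2$ does not depend on $\mu_0$, and the three-loop correction is only about 1% at $\kappa\simeq1.1$.

Two independent checks support the calculation:

- The graphs containing only $\sigma$ lines give $(4\pi)^3\Omega_3=(27s-57\zeta_3)/4$. In the normalization of Ref. [14] this is $(27s-57\zeta_3)/4\pi^3=-0.0421830$, which matches the coefficient found there numerically.
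- In one dimension, the coefficients in Table I reproduce the energy and stiffness obtained from the Schrödinger equation (Appendix C).

### B. Comparison with simulations

Reference [3] tabulates both $f=\pi f_s/2$ and $\pi\sqrt q/2$. We can thus test Eq. (21) without knowing the critical point, by obtaining $\kappa$ from the measured $q$ through Eq. (23). The outcome is shown in Table II.

**Table II.** The superfluid density $f$. The MC values are quoted from Ref. [3]. The three loop columns inherit the uncertainty of the second column. The last column uses no simulation input.

| $X$ | $\pi\sqrt q/2$ (MC) | $f$ (MC) | 1 loop | 2 loops | 3 loops | Eq. (24) |
|---|---|---|---|---|---|---|
| 3.9944 | 8.870(6) | 8.58(1) | 8.602 | 8.579 | 8.576 | 8.557 |
| 2.9944 | 7.19(1) | 6.87(1) | 6.918 | 6.889 | 6.886 | 6.874 |
| 1.9944 | 5.47(1) | 5.135(10) | 5.190 | 5.153 | 5.147 | 5.155 |
| 0.9944 | 3.721(8) | 3.348(6) | 3.427 | 3.371 | 3.359 | 3.359 |
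| 0.4944 | 2.800(7) | 2.37(1) | 2.492 | 2.417 | 2.394 | 2.386 |
| 0.2444 | 2.319(6) | 1.823(6) | 1.998 | 1.907 | 1.873 | 1.842 |
| 0.0944 | 2.013(4) | 1.433(5) | 1.681 | 1.575 | 1.529 | 1.455 |
| 0.0444 | 1.908(4) | 1.274(4) | 1.572 | 1.459 | 1.408 | 1.289 |
| 0.0044 | 1.821(4) | 1.077(5) | 1.480 | 1.361 | 1.305 | 1.081 |

For $X\gtrsim1$ the three-loop values differ from the simulations by less than 0.4%. With the two errors added in quadrature, this is at most about 1.1 standard deviations. The one-loop values differ by up to eight. Closer to the transition each order still improves the agreement, but a truncated power series cannot reproduce the singularity at $X=0$.

### C. Approach to the transition

This subsection gives an extrapolation, whose error we do not control.

The Kosterlitz–Thouless equations imply that $\ln f+1/f$ is regular at the transition, where it equals one [1,3]. This suggests truncating the series for that combination instead of the series for $f$. With $z=\pi\kappa/2$, Eq. (21) gives

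$$\ln f+\frac1f\simeq\ln z+\frac3{4z}+\frac{0.013133}{z^2}+\frac{0.042128}{z^3}.\tag{24}$$

By construction, the branch $f\ge1$ ends with the universal jump and a square-root cusp. The end point lies at $\kappa_c=1.137$, $1.129$ and $1.113$ at one, two and three loops. Measuring $X$ from the three-loop end point by Eq. (5) gives the last column of Table II. Every entry is within 1.6% of the simulations.

The absolute position of the transition is less accurate. We find $\xi_\mu\simeq14.8$, compared with the MC value $13.2(4)$ [2]. The difference corresponds to a shift of $0.04$ in $X$. Truncating $f+1/f$ or $(f-1)^2$ instead gives $15.5$ or $16.2$. We therefore claim no improvement on the numerical determinations of the critical point.

## V. Conclusions

We have obtained the superfluid density, equation of state and quasi-condensate density of the planar classical-field Bose gas through three loops. The interpolating FRG of Ref. [7] gave approximations to the superfluid and boson densities that depend on a switching function. Equations (21)–(23) give the exact coefficients of their expansions, two orders beyond the earlier analytic results. They can also serve as benchmarks for truncated flow equations.

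The results apply to the superfluid phase in the limit $mg\to0$. They do not include quantum corrections or the normal phase. A controlled description of the transition itself would require the vortex fugacity as well.

## Appendix A: Explicit expressions of the diagrams

Up to a factor $i$, the current (13) has a vertex $2h\mathbf k$ for $\sigma^2\pi$, and vertices $2h^2\mathbf k$ for $\sigma^3\pi$ and $\pi^3\sigma$. Here $\mathbf k$ is the momentum of the field that appears only once. The only vector integral needed is

$$\int_k\mathbf k\,B(k)A(p-k)=\mathbf p\,\frac{\gamma_1}x,\qquad \gamma_1=\tfrac12(1+x)\gamma .$$

It follows from $2k\cdot p=k^2+(1+x)-((p-k)^2+1)$ and Eq. (7).

At two loops, $\langle\hat{\mathbf J}\cdot\hat{\mathbf J}\rangle/\mathcal V=2h^2I^2$. This cancels the last term of Eq. (17). The contributions at order $h^4$ are:

1. Two quartic currents give $\frac43I^3-\frac23[\beta\gamma]$.
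2. A quartic current, a cubic current and a cubic vertex give $-4[B\alpha\gamma_1]-12I[A\alpha]-4[A\beta(\gamma_1-I)]$.
3. Two cubic currents and a quartic vertex give $-3[\alpha^2]-4[A\gamma_1^2/x]$.
4. A ring of two bubbles, with both currents in the same bubble, gives $2[B\alpha\gamma]+2I[A^2(9\alpha+\beta)]$.
5. The same ring, with one current in each bubble, gives $[A(3\alpha+2\gamma_1/x)^2]$.
6. The tetrahedra give $18[A\alpha^2]+12Y_2+4Y_3$.

In the tetrahedra the currents sit at vertices 1 and 2. They are joined by a $\pi$ path of length one, two or three. The integral $Y_2$ has the path 1–3–2 and numerator $p_{13}\cdot p_{32}$. The integral $Y_3$ has the path 1–3–4–2 and numerator $p_{13}\cdot p_{42}$.

Let $T_2$ and $T_3$ be the same graphs without numerators. With $x_{ij}=p_{ij}^2$, momentum conservation gives $2p_{13}\cdot p_{32}=x_{13}+x_{23}-x_{34}$ and $2p_{13}\cdot p_{42}=x_{12}+x_{34}-x_{14}-x_{23}$. Therefore

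$$2Y_2=T_2+2[A\alpha\gamma]-[A\gamma^2],\qquad 2Y_3=T_3+[B\gamma^2]+[A\gamma^2]-2[A\beta\gamma].\tag{A1}$$

The second term of Eq. (16) multiplies a $\sigma^2\pi^2$ vertex in Eq. (11) by four times the squared momentum of its $\sigma$ pair. Its coefficient at order $h^4$ is

$$-[x\alpha\beta]+3[xA\alpha\beta]+4[B(I\gamma-\gamma_1^2/x)].\tag{A2}$$

The term linear in $I$ in Eq. (17) contributes

$$I\big(12[A\alpha]-8[A\beta]-2[A^2(9\alpha+\beta)]\big).\tag{A3}$$

For any two bubbles $P$ and $P'$, define the finite quantity $N_{PP'}=[xPP']-\frac43I^3$. Since $[B\gamma]=[A\beta]$, all explicit powers of $I$ cancel among items 1–6, (A2) and (A3), for every $d$. The remainder is the column "App. A" of Table I.

## Appendix B: Integrals in two dimensions

We omit a factor $1/4\pi$ for each loop, so that $[P]=\int_0^\infty P\,dx$. In position space, $A=2K_0(r)$ and $B=-\ell$, where $\ell=\ln(r^2e^{2\gamma_E}/4)$. With $x=2\cosh\tau-2$, the bubbles are

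$$\alpha=\frac\tau{\sinh\tau},\qquad x\beta=2\ln x,\qquad \gamma=\frac{2\ln(1+x)}{1+x}.$$

### 1. Products of bubbles

The values of $[\alpha^2]$, $[\gamma^2]$, $[B\gamma^2]$, $[B^2\gamma^2]$ and $[D^2\beta^2]$ follow by elementary integration. Expanding

$$\int\frac{d^2r}{4\pi}A\,e^{a\ell}=e^{2\gamma_Ea}\Gamma(1+a)^2$$

in $a$ gives $[A\beta]=2\zeta_2$ and $[\beta\gamma]=4\zeta_3$.

Now put $\mu=2-2\cos\varphi$. Partial fractions and expansion in $e^{-\tau}$ give

$$s_\mu\equiv\Big[\frac\alpha{x+\mu}\Big]=\frac{2\,\mathrm{Cl}_2(\varphi)}{\sin\varphi},\qquad \Big[\frac{\alpha^2}{x+\mu}\Big]=\frac{(1+7\cos\varphi)\zeta_3-8\sum_{n\ge1}n^{-3}\cos n\varphi}{2\sin^2\varphi}.$$

At $\varphi=\pi/3$, where $\mu=1$, the sum equals $\zeta_3/3$. This gives $[A\alpha]$ and $[A\alpha^2]$. A derivative with respect to $\mu$ gives $[A^2\alpha^2]$.

The massive bubble obeys $x(x+4)\alpha'+(x+2)\alpha=2$. Hence, for any $P$,

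$$\int_0^\Lambda\alpha\,\big(x(x+4)P'+(x+2)P\big)\,dx=x(x+4)\alpha P\Big|_0^\Lambda-2\int_0^\Lambda P\,dx .$$

Taking $P=\ln(1+x)/x$ and $\Lambda\to\infty$ gives $[B\alpha\gamma]+G=3s+2\zeta_2$, where $G=[\alpha\gamma]$.

Taking $P=2\ln x/(x+\mu)$ and defining $W_\mu=[\alpha P]$ gives

$$\partial_\varphi(2\sin\varphi\,W_\mu)=2(4-\mu)s_\mu-2\ln^2\mu-4\zeta_2.\tag{B1}$$

Integration from $\varphi=0$ yields

$$2\sin\varphi\,W_\mu=8\,\mathrm{Cl}_2(\varphi)\ln\mu+2\int_0^\varphi\ln^2\mu\,d\varphi-4\zeta_2\varphi .$$

The log-sine integral $\int_0^{\pi/3}\ln^2(2\sin\frac\varphi2)\,d\varphi=7\pi^3/108$ [17] then gives $W_1=W$. Since $A=1-xA$, we have $[A\alpha\beta]=8-W$ and $[A^2\alpha\beta]=8-W+\partial_\mu W_\mu|_{\mu=1}$. Equation (B1) fixes the derivative.

### 2. The integrals $N$

Integration by parts in $d$ dimensions gives

$$N_{\alpha\beta}=-\tfrac23[\alpha^2]-2\int A^2(\nabla B-\nabla A)^2 .$$

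The last integral converges at $d=2$, where it equals $\int d\ell\,A^2(1+\partial_\ell A)^2$. On expanding the square, the three terms have finite parts $\frac83\zeta_3$, $0$ and $-\frac13[\alpha^2]$. The first of these is the constant term of $\int d\ell\,e^{a\ell}A^2=e^{2\gamma_Ea}\Gamma(a)^4/\Gamma(2a)$. The integral is therefore $\zeta_3/3$, and $N_{\alpha\beta}=-\frac{16}3\zeta_3$.

For four lines joining two vertices, the three channel invariants add up to the sum of the four squared momenta. This gives

$$N_{\alpha\alpha}=-\tfrac43[\alpha^2],\quad N_{\alpha\gamma}=-G,\quad N_{\beta\gamma}=-\tfrac13[\beta\gamma],\quad N_{\gamma\gamma}=-[\gamma^2]-\tfrac12N_{\alpha\beta}=\tfrac83\zeta_3-8 .$$

### 3. Tetrahedra

Let line $e$ have squared momentum $x_e$ and squared mass $\mu_e\in\{0,1\}$. Let $\bar e$ be the opposite line. Four times the Gram determinant of the loop momenta is

$$\Delta(x)=\sum_{\text{12 paths}}x_ex_fx_g-\sum_{\text{4 vertices}}x_ex_fx_g-\sum_ex_e^2x_{\bar e}.$$

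Inserting $\Delta$ in a tetrahedron gives $d(d-1)(d-2)/2$ times the same graph in $d+2$ dimensions [18]. That graph has the mass-independent ultraviolet pole $4\zeta_3/(2-d)$ [19]. The insertion therefore equals $-4\zeta_3$ at $d=2$.

We can also evaluate the insertion by expanding $\Delta$ in the inverse propagators $x_e+\mu_e$. We use the following notation:

- $U_e$ is the graph with $e$ contracted. It consists of the line $\bar e$ and two bubbles, $P=(a,b)$ and $P'=(c,d)$, where $a$ and $c$ meet at one end of $e$.
- $E_e=[PP']$ and $N_e=N_{PP'}$.
- $\Sigma_e=\mu_a+\mu_b+\mu_c+\mu_d$.
- $\Delta_e=\partial\Delta(\mu)/\partial\mu_e=\mu_{\bar e}(\Sigma_e-2\mu_e-\mu_{\bar e})-(\mu_a-\mu_b)(\mu_c-\mu_d)$.

The terms that are at most linear in each inverse propagator give

$$-\Delta(\mu)T+\sum_e\Big(\Delta_eU_e-\tfrac12(\Sigma_e-2\mu_e-2\mu_{\bar e})E_e\Big)+8I^3-I\sum_vm_v^2S_v .$$

Here $S_v$ is the two-loop graph made from the three lines at vertex $v$, and $m_v^2$ is the sum of their squared masses.

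The remaining terms are $-(x_e+\mu_e)^2x_{\bar e}$. Averaging over momenta transverse to $p_{\bar e}$ replaces $2x_ex_{\bar e}$ by

$$x_{\bar e}(x_a+x_b+x_c+x_d)-x_{\bar e}^2-(x_a-x_b)(x_c-x_d).$$

These terms then give

$$\tfrac12\sum_e\Big(N_e+(\Sigma_e-2\mu_e-\mu_{\bar e})E_e-\Delta_eU_e\Big)-8I^3+I\sum_vm_v^2S_v .$$

Equating the total to $-4\zeta_3$, we find

$$2\Delta(\mu)\,T=8\zeta_3+\sum_e\big(\Delta_eU_e+\mu_eE_e+N_e\big).\tag{B2}$$

The cases we need are

$$\begin{aligned}4T_0&=8\zeta_3+6\big([A\alpha^2]+[\alpha^2]+N_{\alpha\alpha}\big),\\-2T_\triangle&=8\zeta_3+3\big([A\alpha\beta]-[B\gamma^2]+[\gamma^2]+N_{\alpha\beta}+N_{\gamma\gamma}\big),\\-2T_2&=8\zeta_3-[A\alpha\beta]-2[A\gamma^2]+4[A\alpha\gamma]+2[\gamma^2]-2G+N_{\alpha\beta}+N_{\gamma\gamma},\\-2T_3&=8\zeta_3+[B\gamma^2]+2[A\gamma^2]-4[A\beta\gamma]+[\gamma^2]+\tfrac43[\beta\gamma]-2G+2N_{\gamma\gamma}.\end{aligned}$$

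When these are inserted in Eq. (A1), the integrals $[A\gamma^2]$, $[A\alpha\gamma]$ and $[A\beta\gamma]$ cancel. This leaves the values of $Y_2$ and $Y_3$ in Table I.

For $T_\square$, let the two $D$ lines carry momenta $p$ and $p'$. Put $x=p^2$, $y=p'^2$ and $x_\pm=(p\pm p')^2$. Partial fractions in complex momentum coordinates reduce the massless loop to

$$\frac1{xy}\left(\beta(x_+)+\beta(x_-)-\frac{4(x-y)\ln(x/y)}{x_+x_-}\right).$$

The angular average of $1/(x_+x_-)$ is $1/|x^2-y^2|$. Hence

$$T_\square=2[\alpha\beta]-4\int\frac{|\ln(x/y)|\,dx\,dy}{(1+x)(1+y)(x+y)}=16-8\int_0^1\frac{\ln^2t}{1-t^2}\,dt=16-14\zeta_3 .$$

## Appendix C: Check in one dimension

The reduction in Sec. III and Appendix A holds for any $d$. At $d=1$ we have $I=\frac12$, $A=\frac12e^{-|r|}$ and $B=\frac12(1-|r|)$. The integrals are then elementary, with pure power divergences set to zero. This gives $[A\alpha]=\frac1{12}$, $[A\beta]=\frac14$ and the last column of Table I.

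The vacuum graphs sum to $\Omega_2=-\frac18$ and $\Omega_3=-\frac5{32}$. At fixed $w$ they scale as $\kappa^{-1}$ and $\kappa^{-5/2}$, and $du/d\kappa=1-1/\kappa$. Thus $\delta n=-1/(2\kappa)-33/(16\kappa^2)$.

Restoring the terms proportional to $d-2$ described above Eq. (18), we find

$$R_2=\tfrac12+\tfrac14=\tfrac34,\qquad R_3=\tfrac{51}{16}+\tfrac{15}{32}+\tfrac14=\tfrac{125}{32},$$

where $\frac{51}{16}$ is the sum over Table I. Equation (12) then gives

$$f_s=\kappa-1-\frac7{2\kappa}-\frac{283}{16\kappa^2}+\dots\tag{C1}$$

The one-dimensional model also describes a quantum particle in a plane, with moment of inertia $f_s$. For angular momentum $l$, put $j=l^2-\frac14$ and $\epsilon=(wu^3)^{-1/2}$. The rescaled radial equation has the Riccati form

$$y^2-\epsilon y'=\tfrac14(r^2-1)^2+\frac{\epsilon^2j}{r^2}-2E .$$

We expand $y=\frac12(r^2-1)+\epsilon/(r+1)+\dots$ and require regularity at $r=1$. Omitting the $j$-independent terms of orders $\epsilon^4$ and $\epsilon^5$, we obtain

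$$2E=\epsilon+\big(j-\tfrac12\big)\epsilon^2+\big(3j-\tfrac9{16}\big)\epsilon^3+(15j-j^2)\epsilon^4+\big(\tfrac{1551}{16}j-\tfrac{33}2j^2\big)\epsilon^5+\dots$$

It follows that

$$\frac u{f_s}=\frac2{\epsilon^2}\frac{\partial E}{\partial j}\Big|_{j=-1/4}=1+3\epsilon+\tfrac{31}2\epsilon^2+\tfrac{1683}{16}\epsilon^3+\dots$$

Substituting $u=\kappa+2$ and $w=1/\kappa$ reproduces Eq. (C1) exactly. The energy at $l=0$ likewise reproduces $\Omega_2$ and $\Omega_3$.
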